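\documentclass[12pt]{article}
\usepackage[a4paper,left=22mm,right=22mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[center]{titlesec}
\titleformat*{\section}{\normalsize\bfseries}
\usepackage{indentfirst}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\tbG}{\widetilde{\mathbf{G}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{para}[thm]{}

\begin{document}

\begin{center}
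{\Large\bf A short proof of a theorem on inertial 2-blocks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\noindent\small{\bf Abstract} K. Zhang and Y. Zhou showed that a 2-block is inertial if its defect group is a direct product of cyclic groups of order at least 4. We give a shorter proof, which covers every abelian defect group without a direct factor $C_2\times C_2$.}

\section{Introduction}

Fix a prime $p$ and a $p$-modular system $(\mathcal K,\cO,k)$, with $k$ algebraically closed and $\mathcal K$ a splitting field for the finite groups that occur. A block of a finite group $G$ is a primitive idempotent of $\Z(\cO G)$. We write $C_n$ for a cyclic group of order $n$.

Two blocks are {\it basically Morita equivalent} if a bimodule with endopermutation source induces a Morita equivalence between their block algebras. A block is {\it inertial} if it is basically Morita equivalent to its Brauer correspondent \cite{P2}. Basic Morita equivalence is an equivalence relation, preserves the isomorphism type of defect groups, and passes to Brauer correspondents (see \cite{P1,PZ}). Hence it preserves the property of being inertial.

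Eaton, Kessar, K\"ulshammer and Sambale \cite{EKKS} described the 2-blocks of quasi-simple groups with abelian defect groups. They deduced that a block with defect group $C_{2^m}\times C_{2^m}$, $m\geq2$, is Morita equivalent to its Brauer correspondent. Eaton and Livesey \cite{EL} treated abelian 2-groups of rank 4. In arbitrary rank, Zhang and Zhou \cite{ZZ1} proved the second assertion of the following theorem.

\begin{thm}\label{Main}
Let $P$ be an abelian $2$-group with no direct factor isomorphic to $C_2\times C_2$. Then every $2$-block of a finite group with defect group isomorphic to $P$ is inertial. In particular, this holds for $P=C_{2^{n_1}}\times\cdots\times C_{2^{n_t}}$ with all $n_i\geq2$.
\end{thm}

No other abelian 2-group has this property. Indeed, for an abelian 2-group $R$, the principal block of $A_5\times R$ and its Brauer correspondent $\cO(A_4\times R)$ have different Cartan matrices.

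The proof in \cite{ZZ1} first shows that, for each component $X$ of $G$, the relevant block of $PX$ is inertial. It assembles these blocks and then ascends a normal series to $G$. For this it needs a structure theorem for $G$, Puig's theorem on blocks covered by inertial blocks \cite{P2}, and two extension theorems for inertial blocks \cite{Z,ZZ2}.

We use none of these four results. Instead we remove the components. To $G$ we adjoin diagonal automorphisms of odd order, together with the group of affine characters of the abelian group that they form. By the Fong--Reynolds theorem, this does not change the basic Morita equivalence class of the block. The new block covers a nilpotent block, so the K\"ulshammer--Puig theorem eliminates the components concerned, and induction finishes the proof. The construction, given in Theorem \ref{Remove}, is modelled on the duality theorem for smash products of Cohen and Montgomery \cite{CM}.

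Like \cite{ZZ1}, we depend on the classification of finite simple groups through \cite{EKKS}. The way we apply \cite{EKKS}, by means of the focal subgroup and the odd part of a regular embedding, follows \cite[Section 3]{ZZ1}. Nilpotent covers to which automorphisms lift are also used in \cite[Section 3]{ZZ3}. No result of \cite{ZZ1,ZZ2,ZZ3} is assumed below.

\section{Removing components}

In this section $p$ is arbitrary. For a finite group $G$, let $\nu(G)$ be the product of the orders of the nonabelian factors in a composition series of $G$. Clearly $\nu(G)=\nu(K)\nu(G/K)$ for $K\unlhd G$. Intersecting a composition series with a subgroup $G_1$ shows that $\nu(G_1)\leq\nu(G)$.

\begin{para}\label{Facts}
We use three standard facts. Let $K\unlhd G$, let $f$ be a block of $K$, and let $G_f$ be its stabilizer in $G$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item (Fong--Reynolds; see \cite[Theorem 6.8.3]{L}.) The map $b'\mapsto b=\Tr_{G_f}^G(b')$ is a bijection from the blocks of $G_f$ covering $f$ to the blocks of $G$ covering $f$, and $bf=b'$. The trivial source bimodule $\cO Gb'$ induces a Morita equivalence between $\cO Gb$ and $\cO G_fb'$.

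\item (K\"ulshammer--Puig \cite{KP}, combined with (a); see also \cite[Section 8.12]{L}.) Suppose that $f$ is nilpotent. Then each block of $G$ covering $f$ is basically Morita equivalent to a block of a finite group $L$ of the following shape. There are normal subgroups $Z\leq M$ of $L$ such that $Z$ is a central $p'$-subgroup, $M/Z$ is isomorphic to a defect group of $f$, and $L/M\cong G_f/K$. In particular, $\nu(L)\leq\nu(G/K)$.

\item If $G/K$ is a $p$-group, the block of $G$ covering $f$ is nilpotent if and only if $f$ is \cite[Proposition 6.5]{KP}. A block of a central quotient of $G$ is nilpotent if and only if the block of $G$ dominating it is (see \cite[Proposition 2.1]{EKKS}). A block of a direct product is nilpotent if and only if its factors are.
\end{enumerate}
\end{para}

\begin{thm}\label{Remove}
Let $N$ be a common normal subgroup of finite groups $G$ and $Y$ such that $Y/N$ is an abelian $p'$-group. Suppose that $G$ acts on $Y$ by automorphisms, with
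\[
{}^gn=gng^{-1}\quad\text{and}\quad{}^ny=nyn^{-1}\qquad(g\in G,\ n\in N,\ y\in Y).
\]
Let $b$ be a block of $G$ covering a block $d$ of $N$, and suppose that all blocks of $Y$ covering $d$ are nilpotent. Then $b$ is basically Morita equivalent to a block of a finite group $L$ with $\nu(L)\leq\nu(G/N)$.
\end{thm}

\begin{proof}
The elements $(n^{-1},n)$, $n\in N$, form a subgroup of $Y\rtimes G$ which is centralized by $Y$ and normalized by $G$. Let $\Gamma$ be the quotient by this subgroup. Both $Y$ and $G$ embed in $\Gamma$, and
\[
Y\unlhd\Gamma,\qquad\Gamma=YG,\qquad Y\cap G=N.
\]
The group $\Gamma$ acts on the set $A=Y/N$ by $(yg)\cdot a=(yN)\,{}^ga$, and the stabilizer of $1$ is $G$.

Let $U$ be the group of $|A|$-th roots of unity in $\cO$. Let $W$ be the group, under pointwise multiplication, of all functions
\[
A\longrightarrow U,\quad a\longmapsto u\lambda(a)\qquad(u\in U,\ \lambda\in\Hom(A,U)).
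\]
This is an abelian $p'$-group, and it contains $U$ as the constant functions. Let $\Gamma$ act on $W$ by $({}^\gamma w)(a)=w(\gamma^{-1}\cdot a)$, and put
\[
H=W\rtimes\Gamma.
\]
The subgroup $U$ is central in $H$. A translation of $A$ multiplies each element of $W$ by a constant, so $[W,Y]\leq U$. Therefore $K=U\times Y$ is normal in $H$, and $H/K\cong\Hom(A,U)\rtimes G/N$. In particular, $\nu(H/K)=\nu(G/N)$.

For $a\in A$, evaluation at $a$ is a linear character $\mu_a$ of $W$. These characters are pairwise distinct, and ${}^\gamma\mu_a=\mu_{\gamma\cdot a}$. So the block $e$ of $W$ containing $\mu_1$ has stabilizer $W\rtimes G$ in $H$. Since $\cO We=\cO e$, the map $x\mapsto xe$ is an isomorphism of interior $G$-algebras
\[
\cO G\cong\cO(W\rtimes G)e.
\]
By \ref{Facts}(a), $B=\Tr_{W\rtimes G}^H(be)$ is a block of $H$, and $\cO Hbe$ induces a Morita equivalence between $\cO HB$ and $\cO Gb$. The equivalence is basic, because $\cO Hbe$ is a direct summand of the permutation $\cO(H\times G)$-module $\cO H$.

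As $eBd=bde\neq0$, there is a block $f$ of $K$ with $Bfd\neq0$. Then $B$ covers $f$, and $f$ is the product of a block of the $p'$-group $U$ and a block of $Y$ covering $d$. Hence $f$ is nilpotent. Now apply \ref{Facts}(b) to $K\unlhd H$ and $B$.
\end{proof}

Let $c$ be a block of a quasi-simple group $X$, and put $S=X/\Z(X)$. By an {\it equivariant nilpotent cover} of $c$ we mean a pair of finite groups $\hat X\unlhd\hat Y$, where $\hat X$ is a perfect central extension of $X$, with the following properties.
\begin{enumerate}[label=(E\arabic*),itemsep=0pt,leftmargin=*]
\item $\hat Y/\hat X$ is an abelian $p'$-group, and $\Z(\hat X)\leq\Z(\hat Y)$.
\item $\Aut(S)$ acts on the group $\hat Y$, preserving $\hat X$ and inducing its natural action on $S=\hat X/\Z(\hat X)$. For $x\in\hat X$, the inner automorphism of $S$ defined by $x$ acts on $\hat Y$ as conjugation by $x$.
\item If $\hat c$ denotes the block of $\hat X$ dominating $c$, all blocks of $\hat Y$ covering $\hat c$ are nilpotent.
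\end{enumerate}

\begin{cor}\label{Component}
Let $X$ be a component of $G$ and $N$ its normal closure. Let $b$ be a block of $G$ covering a $G$-stable block $d$ of $N$, and let $c$ be the block of $X$ covered by $d$. If $c$ is nilpotent or has an equivariant nilpotent cover, then $b$ is basically Morita equivalent to a block of a finite group $L$ with $\nu(L)<\nu(G)$.
\end{cor}

\begin{proof}
The group $N$ is the central product of the distinct conjugates ${}^{g_1}X,\dots,{}^{g_r}X$ of $X$, and ${}^{g_i}c$ is the only block of ${}^{g_i}X$ covered by $d$. Note that $\nu(G/N)<\nu(G)$. If $c$ is nilpotent, then so is $d$ by \ref{Facts}(c), and \ref{Facts}(b) applies.

Otherwise let $\hat X\unlhd\hat Y$ be an equivariant nilpotent cover, and write $x\mapsto\bar x$ for the map $\hat X\to X$. The epimorphism
\[
\pi:\hat X^r\longrightarrow N,\qquad(x_1,\dots,x_r)\longmapsto{}^{g_1}\bar x_1\cdots{}^{g_r}\bar x_r
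\]
identifies $N/\Z(N)$ with $S^r$, and its kernel is central in $\hat Y^r$ by (E1). Conjugation gives a homomorphism $G\to\Aut(S^r)=\Aut(S)\wr\mathfrak S_r$. By (E2) we obtain an action of $G$ on $\hat Y^r$ in which $\pi(x)$ acts as conjugation by $x$, for every $x\in\hat X^r$.

Two homomorphisms from a perfect group to $N$ are equal if they agree modulo $\Z(N)$. Hence $\pi$ is $G$-equivariant, and $G$ acts on $Y=\hat Y^r/\ker\pi$ as required in Theorem \ref{Remove}. The block $d$ is dominated by $\hat c\otimes\cdots\otimes\hat c$. So a block of $Y$ covering $d$ is dominated by a tensor product of blocks of $\hat Y$ covering $\hat c$, and it is nilpotent by (E3) and \ref{Facts}(c). Theorem \ref{Remove} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{Main}}

From now on $p=2$. Let $c$ be a block of a finite group $X$ with a maximal Brauer pair $(D,e)$, where $D$ is abelian. The inertial quotient $E=\N_X(D,e)/\C_X(D)$ has odd order, and $c$ is nilpotent exactly when $E=1$. The group $[D,E]$ is the {\it focal subgroup} of $c$. By coprime action, $D=[D,J]\times\C_D(J)$ for every $J\leq E$.

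For a connected reductive group $\bG$ in odd characteristic with Frobenius endomorphism $F$, a {\it label} of a block of $\bG^F$ is a semisimple element $s\in\bG^{*F}$ of odd order such that the block meets the Lusztig series $\mathcal E(\bG^F,s)$. All characters of the block then lie in series $\mathcal E(\bG^F,st)$, with $t$ a 2-element commuting with $s$ \cite[Theorem 9.12]{CE}. We need the following part of the classification in \cite{EKKS}.

\begin{thm}[{\cite[Theorem 6.1 and Proposition 5.3]{EKKS}}]\label{Class}
Let $c$ be a block of a quasi-simple group $X$ with abelian defect group $D$. Suppose that neither of the following holds.
\begin{enumerate}[label={\rm(\roman*)},itemsep=0pt]
\item $D$ is elementary abelian.
\item $\cO Xc$ is Morita equivalent to $\cO R\otimes_{\cO}\mathcal B$, where $R$ is an abelian $2$-group and $\mathcal B$ is a block algebra with Klein four defect groups.
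\end{enumerate}
Then $c$ is covered by a nilpotent block of a finite group containing $X$ as a normal subgroup.

Suppose further that $X$ is a central quotient of $\bG^F$, where $\bG$ is simple and simply connected in odd characteristic and $F$ is a Frobenius endomorphism. Let $s$ be a label of the block of $\bG^F$ dominating $c$. Then $c$ is nilpotent or $\C^\circ_{\bG^*}(s)$ is a torus.
\end{thm}

\begin{lem}\label{Klein}
If $c$ is not nilpotent and satisfies {\rm(i)} or {\rm(ii)}, then its focal subgroup has a direct factor $C_2\times C_2$.
\end{lem}

\begin{proof}
In case (i), $[D,E]$ is elementary abelian and $E$ acts nontrivially on it, so its rank is at least 2.

Consider case (ii). The algebra $\mathcal B$ has four irreducible characters, and its Cartan matrix either is $(4)$ or has elementary divisors $4,1,1$ (see \cite[Chapter 12]{L}). In the first case all decomposition numbers of $c$ are 1, so all its irreducible characters have the same degree. A block with this property is nilpotent \cite{OT}. We are therefore in the second case, and $|D|/4$ is an elementary divisor of the Cartan matrix of $c$.

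By the theory of lower defect groups (see \cite{F,O}), each elementary divisor of this matrix equals $|T|$ for some Brauer pair $(T,f)\leq(D,e)$ such that $|T|$ is also an elementary divisor of the Cartan matrix of the block $f$ of $\C_X(T)$. Choose such a pair with $|D:T|=4$. The block $f$ has defect group $D$ and inertial quotient $J=\C_E(T)$. Its Cartan matrix is not $(|D|)$, so it is not nilpotent, and $J\neq1$. Now $[D,J]\cong D/\C_D(J)$ has order at most 4 and admits a nontrivial automorphism of odd order. So it is a Klein four group. It is a direct factor of $D$ contained in $[D,E]$, hence a direct factor of $[D,E]$.
\end{proof}

\begin{prop}\label{Cover}
Let $c$ be a non-nilpotent block of a quasi-simple group $X$ with abelian defect group $D$. If the focal subgroup of $c$ has no direct factor $C_2\times C_2$, then $c$ has an equivariant nilpotent cover.
\end{prop}

\begin{proof}
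Put $S=X/\Z(X)$. By Lemma \ref{Klein}, neither (i) nor (ii) holds, so $c$ is covered by a nilpotent block of some group $V\unrhd X$. If $\Out(S)$ were a 2-group, the central product $X\C_V(X)$ would be normal of 2-power index in $V$, and $c$ would be nilpotent by \ref{Facts}(c). This excludes the alternating and sporadic groups, $G_2(2)'$ and ${}^2F_4(2)'$. It also excludes $\mathrm{PSL}_2(9)$, $\mathrm{PSU}_4(3)$, $\Omega_7(3)$ and $G_2(3)$, the groups of Lie type in odd characteristic with an exceptional Schur multiplier \cite[Section 6.1]{GLS}.

If $S$ is of Lie type in characteristic 2, then $D/\OO_2(X)$ is trivial or a Sylow 2-subgroup of $X/\OO_2(X)$ \cite{H}. It is not trivial, since $c$ is not nilpotent. So $X$ has abelian Sylow 2-subgroups, $X\cong\mathrm{SL}_2(2^a)$, and (i) holds. Condition (i) also holds if $S\cong{}^2G_2(q)$. Thus the second part of Theorem \ref{Class} applies: $X$ is a central quotient of a quasi-simple group $\hat X=\bG^F$, and $\C^\circ_{\bG^*}(s)$ is a torus, where $s$ is a label of $\hat c$.

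Let $\bG\leq\tbG$ be any regular embedding \cite[Section 15.1]{CE}. A block of $\tbG^F$ covering $\hat c$ has a label $\tilde s$ mapping to $s$. The centralizer of $\tilde s$ in $\tbG^*$ is connected, and hence is a torus. This torus is also the centralizer of $\tilde st$ for each 2-element $t$ commuting with $\tilde s$. By Jordan decomposition, all irreducible characters of the block have the same degree, so the block is nilpotent \cite{OT}. In particular $\Z(\bG)\neq1$, since otherwise we could take $\tbG=\bG$. So $\bG$ is not of type $G_2$, and $S$ has no exceptional graph automorphisms.

We now choose the embedding. Write $F=F_0^m\gamma$, where $F_0$ is the standard Frobenius endomorphism over the prime field and $\gamma$ lies in the group $\Sigma$ of standard graph automorphisms. The elements of $\Sigma$ commute with $F_0$, and all these maps preserve the standard maximal torus $\mathbf T$. They therefore act on
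\[
\tbG=(\bG\times\mathbf T)/\{(z,z^{-1}):z\in\Z(\bG)\},
\]
and $\bG\leq\tbG$ is a regular embedding. The group $\mathcal D=(\langle F_0\rangle\times\C_\Sigma(\gamma))/\langle F\rangle$ acts on $\tbG^F$. By Steinberg's theorem \cite[Theorem 2.5.1]{GLS},
\[
\Aut(S)\cong\bigl(\tbG^F/\Z(\tbG)^F\bigr)\rtimes\mathcal D.
\]
So $\Aut(S)$ acts on $\tbG^F$, with the first factor acting by conjugation.

Let $\hat Y/\hat X$ be the Hall $2'$-subgroup of the abelian group $\tbG^F/\hat X$. Then (E1) and (E2) hold. A block of $\hat Y$ covering $\hat c$ is covered by a block of $\tbG^F$ covering $\hat c$, which is nilpotent. Since $\tbG^F/\hat Y$ is a 2-group, (E3) follows from \ref{Facts}(c).
\end{proof}

The next lemma is known \cite[Propositions 2.4 and 2.5]{EL}. We include the argument.

\begin{lem}\label{Focal}
Let $M=PX$, where $X\unlhd M$ and $P$ is an abelian $2$-group. Let $c$ be an $M$-stable block of $X$ which has defect group $P$ as a block of $M$. Then the focal subgroup of $c$, as a block of $X$, is isomorphic to a direct factor of $P$.
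\end{lem}

\begin{proof}
The group $D=P\cap X$ is a defect group of $c$ in $X$. Take $c$-Brauer pairs $(D,e)\leq(P,e_P)$ of $M$. Since $\C_M(D)=P\C_X(D)$, the block $e$ is the sum of a $P$-orbit of blocks of $\C_X(D)$. This orbit has length one, because $\Br_P(e)\neq0$. So $(D,e)$ is a maximal $c$-Brauer pair of $X$.

Put $I=\N_M(P,e_P)$. The Frattini argument gives $I\,\C_M(D)=\N_M(D,e)=P\,\N_X(D,e)$, so the focal subgroup in question is $[D,I]$. Since $M/X$ is abelian, $[P,I]\leq D$. By coprime action, $[P,I]=[P,I,I]\leq[D,I]$ and $P=[P,I]\times\C_P(I)$. Hence $[D,I]=[P,I]$ is a direct factor of $P$.
\end{proof}

\begin{para}{\it Proof of Theorem \ref{Main}.}
Suppose that the theorem fails for $P$. Among all non-inertial blocks with defect group isomorphic to $P$, choose a block $b$ of a group $G$ for which the pair
\[
\bigl(\nu(G),\ |G:\OO_{2'}(\Z(G))|\bigr)
\]
is lexicographically least. We identify $P$ with a defect group of $b$.

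The stabilizer of a block of a normal subgroup contains $\Z(G)$. So, by \ref{Facts}(a) and minimality, every such block covered by $b$ is $G$-stable. Applying \ref{Facts}(b) to $K=\OO_{2'}(G)$ gives a counterexample in a group $L$ with $\nu(L)\leq\nu(G)$ and $|L:\OO_{2'}(\Z(L))|\leq|G:\OO_{2'}(G)|$. Hence $\OO_{2'}(G)$ is central in $G$.

Suppose that $G$ has no component. Then its generalized Fitting subgroup is $\OO_2(G)\times\OO_{2'}(G)$. This subgroup contains its own centralizer, and $P$ centralizes it, since $P$ is abelian and contains $\OO_2(G)$. So $P=\OO_2(G)$ and $b$ is its own Brauer correspondent, a contradiction.

Let $X$ be a component of $G$, and let $N$, $d$ and $c$ be as in Corollary \ref{Component}. By that corollary and minimality, $c$ is not nilpotent and has no equivariant nilpotent cover. Applying \cite[Theorem 9.26]{N} to $N\unlhd G$ and then to $X\unlhd N$, we see that $D=P\cap X$ is a defect group of $c$. As $c$ is not nilpotent, $D\not\leq\Z(X)$. For $u\in P$ we have $D\leq X\cap{}^uX$, and distinct components commute, so ${}^uX=X$.

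Thus $P$ normalizes $X$ and stabilizes $c$. So $c$ is a block of $PX$, with defect groups of order $|D|\,|PX:X|=|P|$. From $b=bc$ and $\Br_P(b)\neq0$ we get $\Br_P(c)\neq0$, so $P$ is one of these defect groups. By Lemma \ref{Focal} and the hypothesis on $P$, the focal subgroup of $c$ in $X$ has no direct factor $C_2\times C_2$. Proposition \ref{Cover} now gives an equivariant nilpotent cover of $c$. This contradiction proves the theorem.\hfill$\square$
\end{para}

\end{document}
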